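\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{Optimal Wage Sets for Job Matching with Signaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a competitive matching market in which education signals ability
and a policymaker may restrict wages to any closed set. A monotone competitive
signaling equilibrium exists for every wage set, and the policy problem reduces
to the choice of a closed set of ability thresholds. Unions of $N$ wage bands
correspond to $2N$ thresholds; the case $N=1$ is the main theorem of Han, Sam,
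and Shin (2024b). A wage set has a unique equilibrium in every economy if and
only if it is a single band. Uniqueness needs no concavity and survives
multi-bracket income taxes. Under pure signaling with multiplicative payoffs,
the equilibrium is unique for every wage set and every firm distribution if and
only if the density of ability is nonincreasing. In that model we derive the
optimal wage set and show that bands can forgo almost all attainable welfare.
\end{abstract}

\section{Introduction}

In the job market of Spence (1973), workers acquire too much education because
it persuades employers of their ability. When firms also differ, the same
education helps to assign able workers to productive firms. A restriction on
wages weakens the incentive to signal, and so trades the quality of matches
against the cost of education.

Han, Sam, and Shin (2024b, henceforth HSS) analyze this trade-off when the
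restriction is a band, that is, a minimum and a maximum wage. Their main result
is that each band has a unique monotone competitive signaling equilibrium
(CSE), and that choosing a band amounts to choosing two ability thresholds.
Many pay systems, however, consist of several bands or of a discrete scale.
What can a policymaker achieve with an arbitrary set of permitted wages, and
what is special about a single band?

This paper answers both questions, without assuming quasilinear payoffs.
First, a monotone CSE exists for every closed wage set
(Theorem~\ref{thm:exist}). No differentiability or concavity is needed.

Second, every band has a unique equilibrium allocation
(Theorem~\ref{thm:band}). HSS obtain uniqueness from concavity and from a
uniform Lipschitz condition on the equilibrium differential equations. That
condition fails at the lowest type in their parametric model. We dispense with
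concavity and replace the Lipschitz condition by a local condition on the
marginal utility of money. The result covers that model, as well as income
taxes with several brackets. Conversely, every wage set that is not a band has
multiple equilibria in some economy (Theorem~\ref{thm:gap}).

Third, the optimal wage set problem is an optimal threshold problem
(Theorem~\ref{thm:main}). Every partition of the employed workers into pooling
intervals and separating points is induced by some wage set, and an optimal
wage set exists. The partition determines the allocation unless infinitely many
pools accumulate at the lowest type, and an example shows that this exception
cannot be removed. Unions of $N$ bands induce exactly the partitions described
by $2N$ thresholds. Along the way we correct the description in HSS of the
equilibrium under narrow bands (Remark~\ref{rem:narrow}).

Finally, we specialize to pure signaling with multiplicative payoffs. There a
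nonincreasing ability density is necessary and sufficient for uniqueness under
all wage sets and all firm distributions (Theorem~\ref{thm:convex}). We solve
for the optimal wage set and determine when a band is optimal in the
pure-signaling, linear-utility case of the HSS parametric model. In general, no
fixed number of bands guarantees a positive share of the optimal welfare.

\paragraph{Related Literature}
The solution concept is due to Han, Sam, and Shin (2024a), who relate it to
Criterion D1 and treat bands under quasilinearity. Cho and Sobel (1990) and
Ramey (1996) prove uniqueness of D1 outcomes without matching. Hoppe,
Moldovanu, and Sela (2009) and Hopkins (2012) study separating equilibria with
matching. Han, Sam, and Shin (2023) observe that a wage set is equivalent to
its convex hull if payoffs are quasilinear and firms can offer wage lotteries.
Here, as in HSS, wages are deterministic, so gaps in the wage set matter. Our
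existence proof follows the pattern of Athey (2001): a fixed point in cutoffs
for finitely many actions, and then a monotone limit.

Rayo (2013), Onuchic and Ray (2023), and Whitmeyer (2026) study designers who
choose a monotone partition of types directly, and Kolotilin and Zapechelnyuk
(2019) link such partitions to delegation sets for a single agent. Our
policymaker controls only wages, and the partition arises in a two-sided
market. Once our problem has been reduced to partitions,
Proposition~\ref{prop:iron} uses the ironing argument of Myerson (1981), in the
form given by Onuchic and Ray (2023) and Kleiner, Moldovanu, and Strack (2021).
The role of a monotone density for uniqueness with a single cutoff is known
from Jewitt (2004) and B\'enabou and Tirole (2006).
Theorem~\ref{thm:convex} deals with arbitrarily many cutoffs.

\section{Preliminaries}

There is a unit mass of workers and a unit mass of firms. We index them by
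their ranks $z,x\in(0,1)$ in the distributions of ability and productivity, so
that both indices are uniform. A worker's rank is private information. Wages
are measured net of the subsistence wage.

A \emph{contract} $p=(t,s)\in\R_+^2$ consists of a wage and an education level.
It gives worker $z$ the utility $u(p,z)$ and gives a firm $x$ that hires her
the profit $g(p,z,x)$. Staying out yields zero. We write $p\ll p'$ if $p'$ is
larger in both coordinates. For a closed interval $I\subset[0,1]$, possibly a
point, $g(p,I,x)$ is the average of $g(p,z,x)$ over $z\in I$. We write
$I\le I'$ if $\max I\le\min I'$.

The assumptions are stated in Appendix~\ref{app:ass}. Assumptions A--C, which
are maintained throughout, impose monotonicity, single crossing, and boundary
conditions. Assumption D imposes local regularity, and Assumption E adds
concavity and some smoothness. The parametric model of HSS with heterogeneous
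firms satisfies all five.

\subsection{Competitive signaling equilibrium given $T$}

A \emph{wage set} is a nonempty closed set $T\subset\R_+$. It is a \emph{band}
if it is an interval, possibly a point or unbounded. Let $\eta$ denote staying
out, ordered below all education levels.

\begin{definition}\label{def:cse}
A \emph{monotone CSE} given $T$ consists of nondecreasing education and hiring
choices $\sigma,\xi:(0,1)\to\{\eta\}\cup\R_+$, a wage function $\tau:S^*\to T$
on the set $S^*$ of education levels chosen by workers, and beliefs
$\mu:\{\eta\}\cup\R_+\to\Delta([0,1])$, such that:
\begin{enumerate}
\item[(i)] each worker and each firm chooses a best element of
$S^*\cup\{\eta\}$, given $\tau$ and $\mu$;
\item[(ii)] $\sigma$ and $\xi$ have the same distribution;
\item[(iii)] $\mu(s)$ is uniform on $\sigma^{-1}(s)$ when this set is nonempty,
and $s<s'$ implies $\max\supp\mu(s)\le\min\supp\mu(s')$;
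\item[(iv)] no contract $(t,s)$ with $t\in T$ makes both some worker and some
firm strictly better off, when the firm holds the belief $\mu(s)$;
\item[(v)] if $0\in T$, everyone enters.
\end{enumerate}
\end{definition}

This is the definition of HSS with two conventions. In (iv) we let inactive
firms deviate, which matters only if the market is empty. Condition (v) breaks
a tie: a worker who is indifferent accepts a job at the subsistence wage that
requires no education.

\subsection{Policymaker's optimal wage set}

A \emph{threshold set} is a closed set $K\subset[0,1]$ containing $1$. Its
\emph{entry threshold} is $z_\ell=\min K$, and its \emph{pools} are the
components of $[z_\ell,1]\setminus K$. For $z\in(z_\ell,1)$ let
\[
I(z)=\big[\max (K\cap[0,z]),\ \inf (K\cap(z,1])\big].
\]
This is $[a,b]$ if $z\in[a,b)$ for a pool $(a,b)$, and $\{z\}$ otherwise. Its
endpoints are nondecreasing and right-continuous in $z$.

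An \emph{allocation} $c=(K,p)$ consists of a threshold set and a nondecreasing,
right-continuous function $p=(t,s):(z_\ell,1)\to\R_+^2$ that is constant on
each pool. Its payoffs are
\[
U(z)=u(p(z),z),\qquad \Pi(z)=g(p(z),I(z),z)\qquad\text{for }z>z_\ell,
\]
and $U(z)=\Pi(z)=0$ for $z\le z_\ell$. It is \emph{incentive compatible} (IC)
if, for all $z\in(0,1)$ and $y\in(z_\ell,1)$,
\begin{equation}\label{eq:ic}
U(z)\ge\max\{0,u(p(y),z)\},\qquad \Pi(z)\ge\max\{0,g(p(y),I(y),z)\}.
\end{equation}

A monotone CSE induces an allocation as follows. The mass of workers who stay
out is $z_\ell$, the pools are the nonempty interiors of the sets
$\sigma^{-1}(s)$, $s\in S^*$, and $p$ is the right-continuous version of
$(\tau\circ\sigma,\sigma)$. Let $\mathcal C_T$ be the set of allocations
induced by monotone CSEs given $T$. Uniqueness always refers to this set.

Welfare is $W(c)=\omega\int_0^1\Pi+(1-\omega)\int_0^1U$, where
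$\omega\in[0,1]$ is the weight on firms. With $\mathcal T$ the family of all
wage sets, the \emph{optimal wage set problem} is
\[
\max_{T\in\mathcal T}\ \max_{c\in\mathcal C_T}W(c).
\]
Let $\mathcal T_N$ be the family of unions of at most $N$ bands. HSS pose this
problem on $\mathcal T_1$.

\section{Optimal Wage Set Problem}

We first study equilibrium for a fixed wage set and then turn to the choice of
that set. Omitted proofs are in the Appendix.

\subsection{Existence and uniqueness of a monotone CSE given $T$}

Given an allocation, say that a contract $\hat p$ \emph{improves on} rank $z$
if
\[
u(\hat p,z)>U(z)\quad\text{and}\quad g(\hat p,z,z)>\Pi(z).
\]
The following lemma removes off-path beliefs from the analysis.

\begin{lemma}\label{lem:char}
An allocation belongs to $\mathcal C_T$ if and only if it is IC, its wages lie
in $T$, $z_\ell=0$ whenever $0\in T$, and the following holds.
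\begin{enumerate}
\item[\textup{(NB)}] No contract with a wage in $T$ improves on a rank
$z\in(0,1)$ with $z\le z_\ell$, and no contract with a wage in
$T\cap(t(z),\infty)$ improves on a rank $z\in(z_\ell,1)$.
\end{enumerate}
\end{lemma}

By (NB), a pool can form only at a wage that has no permitted wages just above
it. The location of the pool then depends on the wages above the gap, so an
equilibrium cannot in general be built by solving a differential equation from
the bottom up. We use a fixed point instead.

\begin{theorem}[Existence]\label{thm:exist}
A monotone CSE exists for every wage set.
\end{theorem}

\subsubsection{Bands}

\begin{theorem}[Uniqueness for bands]\label{thm:band}
Let Assumption D hold. If $T$ is a band, then $\mathcal C_T$ has exactly one
element. Its threshold set has the form $[z_\ell,z_h]\cup\{1\}$ with
$z_\ell\le z_h\le1$. If $z_h<1$, the pool $(z_h,1)$ is paid the maximum wage.
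\end{theorem}

Suppose that a worker who is paid $t$ keeps $\chi(t)\le t$, where $\chi$ is
continuous, strictly increasing, and piecewise linear, with $\chi(0)=0$. If $u$
satisfies Assumptions A--D, so does $u(\chi(t),s,z)$, because these assumptions
require neither concavity nor two-sided differentiability in the wage.

\begin{corollary}\label{cor:tax}
Let Assumption D hold. The equilibrium allocation is unique for every band
combined with an income tax that has finitely many brackets with marginal rates
in $[0,1)$, whether or not the tax is progressive.
\end{corollary}

\begin{remark}\label{rem:narrow}
Theorem 3 of HSS asserts that a nondegenerate band with a binding maximum wage
always has a separating region. The proof of their Theorem 5 uses a bijection
between bands and pairs of thresholds. Both points need amending. Take $t_h>0$
such that the equilibrium for $\{t_h\}$ has trade, with entry threshold $z^*$
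and education $s^*$. Firm $z^*$ breaks even on the pool $[z^*,1]$, so
$g(t_\ell,s^*,z^*,z^*)<0$ for all $t_\ell<t_h$ close to $t_h$. At wages up to
$t_h$, excluded workers accept no education above $s^*$. By
Lemma~\ref{lem:char}, the same pooling allocation is an equilibrium for all
these bands $[t_\ell,t_h]$.

For instance, let $u=t-s^2/z$ and $g=xz-t$. Under $T=[1/4,7/25]$ all workers
above $z^*=2/5$ pool, although the separating wages for the minimum wage $1/4$
run up to $5/8$. The equality of values in their Theorem 5 is nevertheless
correct. It is the case $N=1$ of Theorem~\ref{thm:main} below.
\end{remark}

\subsubsection{Wage sets with gaps}

Theorem~\ref{thm:band} extends to no other wage set.

\begin{theorem}\label{thm:gap}
If a wage set $T$ is not a band, then there is a quasilinear economy satisfying
Assumptions A--E in which $\mathcal C_T$ has at least two elements.
\end{theorem}

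\subsection{Policymaker's optimization strategy}

Let $\mathcal K$ be the family of all threshold sets, and let $\mathcal A_K$ be
the set of IC allocations with threshold set $K$. Let $\mathcal K_N$ consist of
the sets
\[
[z_1,z_2]\cup\dots\cup[z_{2N-1},z_{2N}]\cup\{1\},\qquad
0\le z_1\le\dots\le z_{2N}\le1 .
\]
Call $K$ \emph{regular} if some neighborhood of $0$ meets only finitely many
pools. Every set in $\mathcal K_N$ is regular. So is every $K$ with $z_\ell>0$,
and hence every $K$ that arises under a positive minimum wage.

\begin{proposition}\label{prop:K}
The set $\mathcal A_K$ is nonempty for every $K\in\mathcal K$. If Assumptions D
and E hold and $K$ is regular, it has exactly one element, denoted $c_K$.
\end{proposition}

\begin{proposition}\label{prop:T}
Every IC allocation belongs to $\mathcal C_T$ for some wage set $T$. If there
is trade, $T$ can be taken to be the closure of the set of wages paid. Under
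Assumptions D and E,
\[
\bigcup_{T\in\mathcal T_N}\mathcal C_T=\{c_K:K\in\mathcal K_N\}
\qquad\text{for every }N\ge1 .
\]
\end{proposition}

We can now state the main result.

\begin{theorem}[Optimal Threshold Set Problem]\label{thm:main}
The optimal wage set problem has a solution, and
\begin{equation}\label{eq:main}
\max_{T\in\mathcal T}\ \max_{c\in\mathcal C_T}W(c)
=\max_{K\in\mathcal K}\ \max_{c\in\mathcal A_K}W(c).
\end{equation}
Under Assumptions D and E, the inner maximum on the right is $W(c_K)$ for every
regular $K$, and for every $N\ge1$,
\begin{equation}\label{eq:mainN}
\max_{T\in\mathcal T_N}\ \max_{c\in\mathcal C_T}W(c)
=\max_{K\in\mathcal K_N}W(c_K).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:char} and Propositions~\ref{prop:K} and~\ref{prop:T}, the two
sides of each equality range over the same allocations.
Lemma~\ref{lem:compact} in the Appendix shows that every sequence of IC
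allocations has a subsequence converging to an IC allocation, that welfare
converges along it, and that each $\mathcal C_T$ is closed under such limits.
Since $\mathcal K_N$ is closed in the Hausdorff metric, all the maxima are
attained.
\end{proof}

\subsubsection{An example}

Regularity cannot be dropped from Proposition~\ref{prop:K}. Let $z_j=2^{-j}$,
$K=\{0\}\cup\{z_j:j\ge0\}$, and
\[
u=t-\frac sz,\qquad g=x\big(z+w(s)\big)-t,\qquad
w(s)=\inf_{j\ge0}\Big(\frac92z_j+\frac{3s}{4z_j^2}\Big).
\]
Assumptions A--E hold, and the index $j$ attains the infimum for
$s\in[z_j^3,8z_j^3]$. Fix $\delta\in[-1,1]$ and put $\delta_j=(-1)^j\delta$.
For $j\ge1$, give the pool $(z_j,2z_j)$ the contract
\[
t_j=\big(7+\tfrac9{10}\delta_j\big)z_j^2,\qquad s_j=(6+\delta_j)z_j^3 .
\]
Then $w(s_j)=(9+\frac34\delta_j)z_j$, and
\[
t_j-t_{j+1}=\frac{s_j-s_{j+1}}{z_j}
=z_j\Big(\frac34z_j+w(s_j)-w(s_{j+1})\Big)=\frac{42+9\delta_j}{8}z_j^2 .
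\]
Thus worker $z_j$ and firm $z_j$ are indifferent between the two adjacent
pools. The contracts tend to $(0,0)$, so single crossing gives \eqref{eq:ic}.
Each $\delta$ therefore yields a different element of $\mathcal A_K$.

\section{Policy Analysis}\label{sec:policy}

In this section education is a pure signal and payoffs are multiplicative:
\begin{equation}\label{eq:pure}
u=t-\phi(s)/\gamma(z),\qquad g=n(x)\theta(z)-t .
\end{equation}
The cost $\phi$ is convex and strictly increasing, with $\phi(0)=0$. The
functions $\gamma$, $n$, and $\theta$ are continuous on $[0,1]$, vanish at $0$,
and are twice continuously differentiable with positive derivatives on $(0,1]$.
Assumptions A--E hold. We read $\theta$ and $n$ as the quantile functions of
ability and productivity. Thus $\theta$ is convex exactly when the density of
ability is nonincreasing.

For an IC allocation, let $m(z)$ be the mean of $\theta$ on $I(z)$, and set
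$m=t=0$ below $z_\ell$. The envelope theorem gives $\Pi(z)=\int_0^zm\,dn$ and
$\gamma(z)U(z)=\int_0^zt\,d\gamma$, while $t=nm-\Pi$. Hence
\begin{equation}\label{eq:env}
t(z)=\int_{[0,z]}n\,dm,\qquad W=\int_{[0,1)}F\,dm,
\end{equation}
where $dm$ includes the jump from $0$ to $m(z_\ell+)$ at $z_\ell$, and
\[
F(y)=\int_y^1\Big[\omega\big(n(z)-n(y)\big)
+(1-\omega)\,n(y)\Big(1-\frac{\gamma(y)}{\gamma(z)}\Big)\Big]dz .
\]
In particular, every $K$, regular or not, determines its allocation $c_K$.

\subsection{Full implementation}

\begin{theorem}\label{thm:convex}
Fix $\phi$, $\gamma$, and $\theta$ in \eqref{eq:pure}. The equilibrium
allocation is unique for every $n$ and every wage set if and only if $\theta$
is convex. If $\theta$ is not convex, uniqueness fails for some $n$ and some
set of three wages.
\end{theorem}

With a nonincreasing ability density, then, every $c_K$ is the only equilibrium
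allocation of some wage set.

\subsection{The optimal wage set}

Let $\hat F$ be the least nonincreasing concave majorant of $F$ on $[0,1]$.

\begin{proposition}\label{prop:iron}
The optimal welfare is $\int_0^1\hat F\,d\theta$. A threshold set $K$ is
optimal if and only if $F=\hat F$ on $K$, $\hat F$ is affine on each pool, and
$\hat F$ is constant on $[0,z_\ell]$.
\end{proposition}

\begin{proof}
The function $\hat F$ is continuous with $\hat F(1)=F(1)=0$, and $-\hat F'$ is
nonnegative and nondecreasing. Therefore
\[
W=\int F\,dm\le\int\hat F\,dm=\int_0^1m\,(-\hat F')
\le\int_0^1\theta\,(-\hat F')=\int_0^1\hat F\,d\theta .
\]
The support of $dm$ is $K$, except possibly for the point $1$. So the first
inequality is an equality exactly when $F=\hat F$ on $K$. The second follows
from Chebyshev's inequality on each pool and from $m=0$ below $z_\ell$. It is
an equality exactly under the other two conditions. The set $K=\{F=\hat F\}$
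satisfies all three.
\end{proof}

\subsection{Welfare analysis}

Consider $\gamma(z)=\theta(z)=z$ and $n(x)=x^q$ with $q>0$. Up to scale, this
is the parametric model of HSS with uniform ability, linear utility, and
unproductive education. By Theorem~\ref{thm:convex}, every wage set has a
unique equilibrium allocation.

\begin{proposition}\label{prop:param}
In this model some band is optimal among all wage sets, except when $q<1$ and
$1/2<\omega<\omega^*(q)$, for a number $\omega^*(q)\in(1/2,1)$. In that case
every band is strictly suboptimal.
\end{proposition}

In the exceptional region the policymaker wants to keep the weakest workers
employed in a pool while separating better workers. No band can do both. For
other distributions the loss from using bands can be almost total.

\begin{proposition}\label{prop:loss}
For all $\omega\in(0,1]$, $N\ge1$, and $\epsilon>0$, there is an economy of the
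form \eqref{eq:pure} in which no union of $N$ bands attains a fraction
$\epsilon$ of the optimal welfare.
\end{proposition}

\section{Concluding remarks}

The reduction of wage regulation to ability thresholds holds for all closed
wage sets. What distinguishes a band is that it yields a unique equilibrium in
every economy, and this guarantee can be costly in welfare.

HSS ask whether their method extends to income taxes with several brackets.
Corollary~\ref{cor:tax} supplies the existence and uniqueness that such an
analysis needs, but we do not derive the optimal tax. We also leave open
whether Theorem~\ref{thm:convex} has an analogue when education is productive.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\small
\item Athey, S. (2001). Single crossing properties and the existence of pure
strategy equilibria in games of incomplete information. \emph{Econometrica} 69.
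\item B\'enabou, R. and J. Tirole (2006). Incentives and prosocial behavior.
\emph{American Economic Review} 96.
\item Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in
signaling games. \emph{Journal of Economic Theory} 50.
\item Han, S., A. Sam, and Y. Shin (2023). Optimal delegation in markets for
matching with signaling. arXiv:2303.09415.
\item Han, S., A. Sam, and Y. Shin (2024a). Monotone equilibrium in matching
markets with signaling. \emph{Journal of Economic Theory} 216.
\item Han, S., A. Sam, and Y. Shin (2024b). Optimal wage band for job matching
with signaling. arXiv:2406.01886.
\item Hopkins, E. (2012). Job market signaling of relative position, or Becker
married to Spence. \emph{Journal of the European Economic Association} 10.
\item Hoppe, H., B. Moldovanu, and A. Sela (2009). The theory of assortative
matching based on costly signals. \emph{Review of Economic Studies} 76.
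\item Jewitt, I. (2004). Notes on the shape of distributions. Unpublished.
\item Kleiner, A., B. Moldovanu, and P. Strack (2021). Extreme points and
majorization: Economic applications. \emph{Econometrica} 89.
\item Kolotilin, A. and A. Zapechelnyuk (2019). Persuasion meets delegation.
arXiv:1902.02628.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of
Operations Research} 6.
\item Onuchic, P. and D. Ray (2023). Conveying value via categories.
\emph{Theoretical Economics} 18.
\item Ramey, G. (1996). D1 signaling equilibria with multiple signals and a
continuum of types. \emph{Journal of Economic Theory} 69.
\item Rayo, L. (2013). Monopolistic signal provision. \emph{B.E. Journal of
Theoretical Economics} 13.
\item Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of
Economics} 87.
\item Whitmeyer, M. (2026). Labels. arXiv:2606.26064.
\end{list}

\section*{Appendix}
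\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Assumptions}\label{app:ass}

\begin{description}
\item[Assumption A] The function $u:\R_+^2\times(0,1]\to\R$ is continuous,
strictly increasing in $t$, strictly decreasing in $s$, and nondecreasing in
$z$. If $p\ll p'$ and $z<z'$, then $u(p',z)\ge u(p,z)$ implies
$u(p',z')>u(p,z')$.

\item[Assumption B] The function $g:\R_+^2\times[0,1]^2\to\R$ is continuous,
strictly decreasing in $t$, nondecreasing in $s$ and $x$, and strictly
increasing in $z$ when $x>0$. If $p\le p'$, $I\le I'$, and $x<x'$, then
$g(p',I',x)\ge g(p,I,x)$ implies $g(p',I',x')\ge g(p,I,x')$, and likewise with
strict inequalities.

\item[Assumption C] (i) $g(0,0,z,0)=0$ for all $z$, and $u(0,0,z)\to0$ as
$z\to0$. For every $t$ and every $s>0$, $u(t,s,z)<0$ when $z$ is small.
(ii) For every $t$, $u(t,s,1)<0$ when $s$ is large. There is $\bar t$ such that
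$u(t,s,1)\ge0$ and $g(t,s,1,1)\ge0$ together imply $t<\bar t$.

\item[Assumption D] (i) $u_z$ exists and is continuous, and $g_x$ exists and is
continuous for $x>0$. (ii) Let $(t_0,s_0,z_0)$, with $z_0<1$, have all
coordinates positive or all zero. Then for some $\epsilon>0$, on the box
\[
t\in[t_0,t_0+\epsilon],\qquad s\in[s_0,s_0+\epsilon],\qquad
z,x\in(z_0,z_0+\epsilon],
\]
the derivatives $u_t$ and $g_t$ (one-sided at the boundary) exist, are
Lipschitz, and are bounded away from zero.

\item[Assumption E] Both $u$ and $g$ are concave in $(t,s)$. Where
$t,s,z,x>0$, the derivatives $u_z$ and $g_x$ are locally Lipschitz, and $g_z$
is continuous and positive.
\end{description}

Assumptions A--C are the counterparts of the monotonicity, single-crossing, and
boundary assumptions of HSS. We state single crossing for firms in terms of
expected profits, since firms compare pools. It holds whenever $g$ has
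increasing differences between $(t,s,z)$ and $x$. Assumption D(ii) holds at
positive points if payoffs are twice continuously differentiable and
$u_t,g_t\ne0$. At the origin it is a further restriction, which we use only
when $z_\ell=0$. It allows the marginal cost of education to be unbounded
there.

In ranks, the parametric model of HSS is
\[
u=h(1+t)-\beta s^b/z,\qquad g=A(1+s^a)x^qz-t,
\]
with $h$ isoelastic and concave, $h(1)=0$, $0\le a<1\le b$, and $A,\beta>0$. It
satisfies Assumptions A--E for every $q>0$.

\subsection{Preliminary lemmas and proof of Lemma~\ref{lem:char}}

Order pairs $(p,I)$ coordinatewise, with staying out below all of them.
Assumptions A and B imply the following property on both sides of the market.
\begin{enumerate}
\item[(SC)] Between two ordered alternatives, a weak (strict) preference for
the higher one is inherited by all higher ranks. A weak (strict) preference for
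the lower one is inherited by all lower ranks.
\end{enumerate}
Assumptions A--C also give $u(0,0,z)\ge0$, and $g(0,s,z,x)>0$ for $z,x>0$.

\begin{lemma}\label{lem:basic}
Every IC allocation has the following properties.
\begin{enumerate}
\item[(a)] Its contracts lie in a box $[0,\bar t]\times[0,\bar s]$ that does
not depend on the allocation. If $z_\ell=0$, then $p(0+)=(0,0)$. The payoffs
$U$ and $\Pi$ are nondecreasing and extend continuously to $[0,1]$, with
$U(0)=\Pi(0)=0$.
\item[(b)] If $z_\ell<y<z<1$ and $I(y)\ne I(z)$, then $p(y)\ll p(z)$. If
$z\in K\cap(0,1)$, then $p(z+)\gg(0,0)$.
\item[(c)] If \textup{(NB)} holds and a pool is paid $t$, then
$T\cap(t,t+\epsilon)=\emptyset$ for some $\epsilon>0$.
\item[(d)] Under Assumption D, $U$ and $\Pi$ are absolutely continuous, with
$U'(z)=u_z(p(z),z)$ and $\Pi'(z)=g_x(p(z),I(z),z)$ for almost all $z>z_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
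(a) The bounds follow from $U,\Pi\ge0$ and Assumption C(ii). By \eqref{eq:ic},
$U$ and $\Pi$ are suprema of families of nondecreasing functions that are
equicontinuous on compact subsets of $(0,1]$. It remains to consider rank $0$
when $z_\ell=0$. Then $u(\bar t,s(0+),z)\ge U(z)\ge0$ for all $z$, so
$s(0+)=0$. Next, $0\le\Pi(z)\le g(p(z),1,z)\to g(t(0+),0,1,0)$, so $t(0+)=0$
and $\Pi(0+)=0$. Finally, $U(0+)\le\lim_{z\to0}u(t(z),0,y)=u(0,0,y)$ for every
$y>0$, so $U(0+)=0$.

(b) Firm $y$ would prefer $(p(z),I(z))$ unless $t(z)>t(y)$. Worker $y$ would
then prefer $p(z)$ unless $s(z)>s(y)$. This proves the first claim, and the
second for $z>z_\ell$. At $z=z_\ell>0$ both parties get zero from $p(z+)$. The
firm's zero profit forces $t(z+)>0$, and the worker's zero utility then forces
$s(z+)>0$.

(c) For $z$ near the top of the pool, $g(p(z),z,z)>\Pi(z)$. Every sufficiently
small wage increase therefore improves on $z$.

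(d) The families in (a) are uniformly locally Lipschitz on $(0,1]$. So $U$ and
$\Pi$ are locally Lipschitz there, as well as monotone and continuous on
$[0,1]$. The formulas are the first-order conditions for \eqref{eq:ic} at
points of differentiability.
\end{proof}

The \emph{lower option} at $z\in(0,1]$ is staying out if $z\le z_\ell$, and
$(p(z-),I(z-))$ otherwise. The \emph{upper option} at $z\in[z_\ell,1)$ is
$(p(z+),I(z+))$. In an IC allocation, these options give no one more than her
own payoff. For $z>0$ they give worker $z$ and firm $z$ exactly $U(z)$ and
$\Pi(z)$.

Note also that if (NB) fails at a rank in an IC allocation, the same contract
makes it fail on an interval of ranks. To see this, move $z$ slightly down if
$z\le z_\ell$ and slightly up otherwise.

\begin{proof}[Proof of Lemma~\ref{lem:char}]
\emph{Necessity.} In a monotone CSE, worker optimality makes $\tau$ increasing,
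so $p$ is nondecreasing. Its wages lie in the closed set $T$. The monotone
functions $\sigma$ and $\xi$ have the same distribution, so they agree outside
a countable set. Thus, for all but countably many $z>z_\ell$, worker $z$ and
firm $z$ both choose $p(z)$, and $\mu(s(z))$ is uniform on $I(z)$. This gives
\eqref{eq:ic} outside a countable set, and one-sided limits give it everywhere.

Suppose that (NB) fails. Then it fails, with some contract $(t,s)$, at a rank
$z\ne z_\ell$ outside that countable set. We may assume $s>\sigma(z)$. This is
automatic if $z<z_\ell$. Otherwise $t>t(z)$, so we can raise $s$ to just above
$s(z)$ if necessary. By (iii), $\mu(s)$ is supported on $[z,1]$. Hence $(t,s)$
violates (iv).

\emph{Sufficiency.} Set $\sigma(z)=\xi(z)=s(z)$ for $z>z_\ell$, and
$\sigma(z)=\xi(z)=\eta$ otherwise. Set $\tau(s(z))=t(z)$ and let $\mu(s(z))$ be
uniform on $I(z)$. These are well defined by Lemma~\ref{lem:basic}(b). Let
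$\mu(\eta)$ be uniform on $[0,z_\ell]$. For an off-path $s$, let $\mu(s)$ be
the point mass at $\zeta=\sup\{z:\sigma(z)<s\}$, where $\sup\emptyset=0$. Only
(iv) needs proof.

Suppose that worker $z'$ and firm $x'$ both gain from $\hat p=(t,s)$ with
$t\in T$. Then $s$ is off-path, since otherwise the worker needs $t>\tau(s)$
and the firm needs $t<\tau(s)$. For $z_\ell<z<\zeta$, the worker prefers
$\hat p$ to $p(z)$, so $p(z)\ll\hat p$. For $z>\zeta$, the firm prefers
$(\hat p,\{\zeta\})$ to $(p(z),I(z))$, so $\hat p\ll p(z)$. If $\zeta=0$, this
gives $\hat p=p(0+)=(0,0)$, from which no worker gains. So $\zeta>0$.

Now $(\hat p,\{\zeta\})$ lies above the lower option at $\zeta$ and, if
$\zeta<1$, below the upper option. Apply (SC) with the lower option if
$z'\le\zeta$ and with the upper option if $z'>\zeta$. This gives
$u(\hat p,\zeta)>U(\zeta)$. In the same way,
$g(\hat p,\zeta,\zeta)>\Pi(\zeta)$. So $\hat p$ improves on the ranks just
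below $\zeta$, which violates (NB).
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $(K_j,p_j)$ of IC allocations has a subsequence converging to an
IC allocation $(K,p)$ in the following sense: $K_j\to K$ in the Hausdorff
metric; $p_j$, $U_j$, and $\Pi_j$ converge to $p$, $U$, and $\Pi$ outside a
countable set; and welfare converges. Suppose moreover that
$(K_j,p_j)\in\mathcal C_{T_j}$, where the sets $T_j\subset T$ increase, contain
$\min T$, and have union dense in $T$. Then $(K,p)\in\mathcal C_T$.
\end{lemma}

\begin{proof}
The closed subsets of $[0,1]$ containing $1$ form a compact space, so we may
assume $K_j\to K$. Then $\min K_j\to z_\ell$. Also $I_j(z)\to I(z)$ for every
$z\in(z_\ell,1)$ that is not an endpoint of a pool, because such a $z$ either
lies in a pool or is approached by $K$ from both sides. Helly's theorem gives a
nondecreasing right-continuous limit $p$. It is constant on each pool, since
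every compact subinterval of a pool eventually lies in a pool of $K_j$. The
inequalities \eqref{eq:ic} pass to the limit outside a countable set and extend
by one-sided limits. Welfare converges by bounded convergence.

For the last claim, the limit wages lie in $T$, and $z_\ell=0$ if $0\in T$. If
(NB) failed, it would fail at some $z\ne z_\ell$ where convergence holds. The
inequalities involved are strict, so the wage can be taken in $\bigcup_jT_j$.
Then (NB) would fail in $(K_j,p_j)$ for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

By Lemma~\ref{lem:compact} it suffices to treat a finite set
$T=\{t_1<\dots<t_J\}$. Let $Y=\{y:0\le y_1\le\dots\le y_J\le1\}$, with $y_0=0$
and $y_{J+1}=1$. Option $0$ is staying out. Option $k\ge1$ will carry the wage
$t_k$ and the belief $[y_k,y_{k+1}]$.

\emph{Step 1: workers.} Given $y\in Y$, set $s_k=0$ if $y_k=0$. Otherwise
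define $s_k$ recursively by
\[
u(t_1,s_1,y_1)=0,\qquad u(t_k,s_k,y_k)=u(t_{k-1},s_{k-1},y_k)\quad(k\ge2).
\]
By induction the right-hand sides are nonnegative. So Assumption C(ii) gives
unique solutions, and $s_1\le\dots\le s_J$. Each $s_k$ is continuous in $y$.
Where $y_k>0$, this follows by induction from strict monotonicity in $s$. Where
$y_k=0$, it follows from $u(t_k,s_k,y_k)\ge0$ at nearby points and Assumption
C(i). By (SC), workers above $y_k$ weakly prefer option $k$ to option $k-1$,
and workers below $y_k$ weakly prefer $k-1$ to $k$. Hence option $k$ is optimal
for all workers in $(y_k,y_{k+1})$.

\emph{Step 2: firms.} Let $\pi_0=0$ and
$\pi_k(x)=g(t_k,s_k,[y_k,y_{k+1}],x)$. Call a measurable probability vector
$\alpha(x)=(\alpha_0(x),\dots,\alpha_J(x))$ optimal if
$\int_0^1\sum_k\alpha_k\pi_k=\int_0^1\max_k\pi_k$. Let $\Gamma(y)\subset Y$ be
the set of vectors $\hat y$ with $\hat y_k=\sum_{i<k}\int_0^1\alpha_i$ for some
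optimal $\alpha$. This set is nonempty and convex. The correspondence $\Gamma$
has a closed graph, because the set of all $\alpha$ is weak-$*$ compact and
$\pi_k$ is continuous in $y$, uniformly in $x$.

We claim that if $\hat y\in\Gamma(y)$, then option $k$ is optimal for every
firm $x\in(\hat y_k,\hat y_{k+1})$. Suppose that $x$ strictly prefers some
$j>k$ to $k$. By (SC), so do all higher firms. Option $k$ is demanded by a
positive mass of firms, so it is optimal for some firm below $x$. By (SC)
again, all firms above $x$ weakly prefer $k$ to every lower option. They
therefore demand no option $i\le k$. This gives $\hat y_{k+1}\le x$, a
contradiction. The case $j<k$ is symmetric.

\emph{Step 3: equilibrium.} Kakutani's theorem gives $y\in\Gamma(y)$. Let
$K=\{y_1,\dots,y_J,1\}$, and let $p=(t_k,s_k)$ on $[y_k,y_{k+1})$. By Steps 1
and 2 this allocation is IC. If $t_1=0$, then $y_1=0$, since otherwise
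$\pi_1(x)>0$ for all $x>0$.

To verify (NB), take $z\in(y_k,y_{k+1})$ and $j>k$. If
$u(t_j,s,z)>U(z)\ge u(t_j,s_j,z)$, then $s<s_j$. Hence
$g(t_j,s,z,z)\le\pi_j(z)\le\Pi(z)$. So (NB) holds outside a finite set of
ranks, and therefore everywhere. \qed

\subsection{Proof of Theorem~\ref{thm:band}}

The main step is that two separating allocations cannot branch apart.

\begin{lemma}\label{lem:branch}
Let Assumption D hold. Let $c_1,c_2$ be IC allocations whose threshold sets
contain $[z_0,z_1]$, with $U_1(z_0)=U_2(z_0)$ and $\Pi_1(z_0)=\Pi_2(z_0)$.
Suppose that there is $t^+\le\infty$ such that, for $i=1,2$ and all
$z\in(z_0,z_1)$, we have $t_i(z)<t^+$ and no contract with a wage in
$(t_i(z),t^+)$ improves on $z$ in $c_i$. Then $p_1=p_2$ on $(z_0,z_1)$.
\end{lemma}

\begin{proof}
Let $P=U_1-U_2$ and $Q=\Pi_1-\Pi_2$. The letter $C$ denotes constants.

\emph{Step 1. If $y\in[z_0,z_1)$ and $P(y)=Q(y)=0$, then $p_1(y+)=p_2(y+)$.}
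For $y=0$ this is Lemma~\ref{lem:basic}(a). For $y>0$, worker $y$ is
indifferent between the two contracts. If they differ, we may assume
$\hat p:=p_1(y+)\gg p_2(y+)$. For $z$ slightly above $y$ we then have
$\hat p\gg p_2(z)$ and
\[
u(\hat p,y)=U_2(y)\ge u(p_2(z),y),\qquad
g(\hat p,z,y)>g(\hat p,y,y)=\Pi_2(y)\ge g(p_2(z),z,y).
\]
By Assumptions A and B, $\hat p$ improves on $z$ in $c_2$, a contradiction.

By Step 1 and continuity, it suffices to show that $P$ and $Q$ vanish on a
right neighborhood of any point of $[z_0,z_1)$ where both vanish. Rename that
point $z_0$, and let $(t_0,s_0)=p_1(z_0+)=p_2(z_0+)$. By
Lemma~\ref{lem:basic}, Assumption D(ii) applies at $(t_0,s_0,z_0)$. We take
$z>z_0$ close enough to $z_0$ that all points below lie in its box and all
wages are less than $t^+$.

\emph{Step 2: three inequalities.} Let $\hat s=\max\{s_1,s_2\}$, and let
$w_i\ge t_i$ solve $u(w_i,\hat s,z)=U_i(z)$. For at least one $i$ we have
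$w_i=t_i$. The other solution exists, and $|w_1-w_2|\le C|P|$, because $u_t$ is
bounded away from zero. Define
\[
\lambda(z)=-\frac{\int_0^1g_t(w_2+r(w_1-w_2),\hat s,z,z)\,dr}
{\int_0^1u_t(w_2+r(w_1-w_2),\hat s,z)\,dr},\qquad L=Q+\lambda P .
\]
The function $\lambda$ lies between two positive constants. Let
$\varepsilon(z)=1$ if $s_1(z)\ge s_2(z)$, and $\varepsilon(z)=-1$ otherwise. We
claim that, almost everywhere,
\begin{equation}\label{eq:signs}
\varepsilon L\le0,\qquad \varepsilon P'\ge-C|P|,\qquad
\varepsilon Q'\ge-C|Q| .
\end{equation}
By symmetry assume $s_1\ge s_2$, so that $w_1=t_1$.

First, $g(w_2,s_1,z,z)\le\Pi_2(z)$, since otherwise $(w_2,s_1)$ with a slightly
higher wage would improve on $z$ in $c_2$. Hence
$Q\le g(w_1,s_1,z,z)-g(w_2,s_1,z,z)=-\lambda P$.

Second, worker $z$ is indifferent between $p_2$ and $(w_2,s_1)\ge p_2$, so (SC)
gives $u_z(w_2,s_1,z)\ge u_z(p_2,z)$. As $u_t$ is Lipschitz in $z$,
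\[
P'\ge u_z(w_1,s_1,z)-u_z(w_2,s_1,z)\ge-C|w_1-w_2|\ge-C|P| .
\]

Third, let $w\ge t_2$ solve $g(w,s_1,z,z)=\Pi_2(z)$. It exists, and
$|w-t_1|\le C|Q|$, because $g_t$ is bounded away from zero. By (SC),
$g_x(w,s_1,z,z)\ge g_x(p_2,z,z)$. As $g_t$ is Lipschitz in $x$, we obtain
$Q'\ge-C|Q|$.

\emph{Step 3: $\lambda$ has bounded variation.} The function
$v(t,s,z)=u(t,s,z)-u(t_0,s,z)$ is Lipschitz on the box, and $v_t$ is bounded
away from zero. Since $w_i\ge t_i$, with equality for some $i$,
\[
v(w_1,\hat s,z)=\max\{v(t_1,\hat s,z),\ v(t_2,\hat s,z)+P\}
=v(w_2,\hat s,z)+P .
\]
The middle term has bounded variation in $z$, because $t_1$, $t_2$, $\hat s$,
$U_1$, and $U_2$ are monotone. So $w_1$ and $w_2$ have bounded variation. So
does $\lambda$, which is a Lipschitz function of $(w_1,w_2,\hat s,z)$.

\emph{Step 4: conclusion.} On the open interval $(z_0,z_0+\delta)$, let $\nu$
be the supremum of $|P|+|Q|$ and let $V$ be the variation of $\lambda$. Then
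$V\to0$ as $\delta\to0$. We have $L(z_0+)=0$ and
\[
dL=(Q'+\lambda P')\,dz+P\,d\lambda .
\]
Almost everywhere $|L|'=-\varepsilon L'$: this follows from \eqref{eq:signs}
where $L\ne0$, and both sides vanish almost everywhere on $\{L=0\}$. The
singular part of $d|L|$ is dominated by that of $|dL|$, which is the singular
part of $|P|\,|d\lambda|$. Integrating $d|L|$ over the interval gives
\[
0\le-\int\varepsilon(Q'+\lambda P')\,dz+\nu V .
\]
By \eqref{eq:signs}, $|P'|\le\varepsilon P'+C\nu$ and
$|Q'|\le\varepsilon Q'+C\nu$. Therefore
\[
\nu\le C\int(|Q'|+\lambda|P'|)\,dz\le C(V+\delta)\,\nu .
\]
For small $\delta$ this forces $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Existence is Theorem~\ref{thm:exist}. Let $t_h=\sup T$. By
Lemma~\ref{lem:basic}(c), a pool must be paid $t_h$. By
Lemma~\ref{lem:basic}(b), it must then end at $1$. This gives the form of $K$.
If $T=\{0\}$, everyone enters and pools at the contract $(0,0)$. So assume
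$t_h>0$. Take $c_1,c_2\in\mathcal C_T$, with threshold sets
$[\ell_i,h_i]\cup\{1\}$ and $h_1\le h_2$.

\emph{The allocations agree below $h_1$.} This is clear if
$\ell_1,\ell_2\ge h_1$. Otherwise let $\ell_i<h_1$ be the smaller entry
threshold, and let $\ell_j$ be the other. If $\ell_i<\ell_j$, choose
$\ell_i<y<z<\min\{\ell_j,h_1\}$. Then $u(p_i(y),z)\ge0$, $g(p_i(y),z,z)>0$, and
$t_i(y)<t_h$. A small increase in the wage of $p_i(y)$ improves on the excluded
rank $z$ in $c_j$, contrary to (NB). So $\ell_1=\ell_2$, and
Lemma~\ref{lem:branch} applies on $[\ell_1,h_1]$ with $t^+=t_h$.

\emph{The upper thresholds agree.} Suppose $a:=h_1<h_2=:b$. Let
$p^*=(t_h,s^*)$ be the contract of the pool in $c_1$. By
Lemma~\ref{lem:basic}, $a>0$ and $s^*>0$. By the previous step,
\[
u(p^*,a)=U_2(a),\qquad g(p^*,[a,1],a)=\Pi_2(a).
\]
So worker $a$ weakly prefers $p^*$ to the lower option at $b$ in $c_2$. That
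option is staying out, or lies below $p^*$, or has a weakly lower wage and more
education. In each case worker $b$ also weakly prefers $p^*$, that is,
$u(p^*,b)\ge U_2(b)$.

Choose $s'\ge s^*$ such that $p'=(t_h,s')$ satisfies $u(p',b)=U_2(b)$. Then
$(p',[b,1])$ lies above the lower option at $b$, and
\[
g(p',[b,1],a)>g(p^*,[a,1],a)=\Pi_2(a).
\]
By (SC), $g(p',[b,1],b)>\Pi_2(b)$. If $b<1$, then $p'$ is the contract of the
pool in $c_2$, which gives firm $b$ exactly $\Pi_2(b)$. If $b=1$, then $p'$
with slightly less education improves on the ranks near $1$, which stay out or
earn less than $t_h$ in $c_2$. Both cases are contradictory.

Hence $h_1=h_2$. If $h_1<1$, the pooled education is determined by
$u(t_h,s,h_1)=U(h_1)$. So $c_1=c_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Choose $t'<t''$ in $T$ with $(t',t'')\cap T=\emptyset$, and let
$\Lambda=48t''$. Let $\theta$ be smooth, with $\theta'>0$, $\theta(0)=0$, and
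$\theta(1)=1$. Require that $\theta(z)=z/(2\beta)$ on $[0,\beta]$ for some
small $\beta>0$, and that $\Lambda(1-\int_0^1\theta)<t''-t'$. Consider
\[
u=t-s^2/\theta(z),\qquad g=\Lambda\theta(x)\theta(z)-t .
\]

\emph{An equilibrium with no wage above $t'$.} Take an equilibrium allocation
for $T\cap[0,t']$. It has trade: this follows from (v) if $t'=0$, and otherwise
$(t',0)$ would improve on the ranks near $1$. The lower option at $1$ has a
belief of the form $[a,1]$ and a wage at most $t'$. Hence, for all $z$, all
$s$, and all $t\ge t''$,
\[
\Pi(z)\ge\Lambda\theta(z)\int_0^1\theta-t'>\Lambda\theta(z)-t''\ge g(t,s,z,z).
\]
So (NB) holds for all of $T$.

\emph{An equilibrium in which all ranks above $\beta$ earn at least $t''$.} By
Lemma~\ref{lem:compact} we may take $T$ finite, with $t_{j-1}=t'$ and
$t_j=t''$. In the notation of Appendix~\ref{app:exist}, let $\rho:Y\to Y$
replace the $k$th coordinate by its minimum with $\beta$, for each $k\le j$.
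Kakutani's theorem gives $\hat y\in\Gamma(y)$ with $y=\rho(\hat y)$. If
$\hat y_j\le\beta$, then $y=\hat y$ yields the desired equilibrium.

Suppose instead that $\hat y_j>\beta=y_j$. By Step 2 of
Appendix~\ref{app:exist}, each firm $x<\beta$ finds optimal the option $k<j$
with $x\in[y_k,y_{k+1})$. Let $m(x)$ be the mean of $\theta$ in that option,
with $m(x)=0$ if $k=0$. Then $m(\beta/2)\le\theta(3\beta/4)=3/8$. Firm
$\beta/2$ does not prefer the option chosen just below $\beta$, so
$m(\beta-)\le3/8+4t'/\Lambda$. The optimal profit of firm $\beta$ is therefore
at most $3\Lambda/16+2t'$. But option $j$ gives it at least $\Lambda/4-t''$.
Hence $\Lambda/16\le2t'+t''<3t''$, a contradiction. \qed

\subsection{Proofs of Propositions~\ref{prop:K} and~\ref{prop:T}}

\begin{lemma}\label{lem:slack}
Let Assumptions D and E hold. Let $(K,p)$ be IC, and let $z\in K\cap(0,1)$.
\begin{enumerate}
\item[(a)] Some contract $\hat p$ with education below $s(z+)$ improves on $z$.
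It can be chosen to depend only on the allocation below $z$.
\item[(b)] No contract with a wage of at least $t(z+)$ improves on $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $z=z_\ell$, take $\hat p=(\epsilon,0)$ with $\epsilon>0$ small. If $z$
is the upper end of a pool, take $\hat p=p(z-)+(\epsilon,0)$.

Otherwise there are points $y\in K$ with $y\uparrow z$, and $p(z-)\gg(0,0)$. By
Lemma~\ref{lem:basic}(d) and the continuity of $u_z$ and $g_x$,
\[
U(z)-u(p(y),z)=o(z-y),\qquad \Pi(z)-g(p(y),I(y),z)=o(z-y).
\]
The mean of $I(y)$ is at most $(y+z)/2$, and $g_z>0$. So for some $\kappa>0$
and all such $y$ near $z$,
\[
g(p(y),z,z)-g(p(y),I(y),z)\ge\kappa(z-y).
\]
By concavity and strict monotonicity, the slopes of $u$ and $-g$ in the wage
lie between two positive constants near $p(z-)$. Hence
$\hat p=p(y)+(\epsilon(z-y),0)$ improves on $z$, for a small fixed $\epsilon$
and $y$ close to $z$. In all three cases the education of $\hat p$ is below
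$s(z+)$, by Lemma~\ref{lem:basic}(b).

(b) Suppose that $p'$ is such a contract. After raising its wage slightly, we
may raise its education to at least $s(z+)$, and it still improves on $z$. By
concavity, some convex combination of $p'$ and $\hat p$ has education exactly
$s(z+)$ and improves on $z$. The worker gains from it only if its wage exceeds
$t(z+)$. But then the firm gets less than $g(p(z+),I(z+),z)=\Pi(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
\emph{Existence.} By Lemma~\ref{lem:compact} it suffices to treat
$K=\{z_1<\dots<z_{J+1}=1\}$ with $z_1>0$. Let $I_k=[z_k,z_{k+1}]$.

Move along the curve $u(p,z_1)=0$ as the wage rises from $0$ to $\bar t$. The
profit $g(p,I_1,z_1)$ starts positive and ends negative. Let $p_1$ be a point
where it is zero. Given $p_{k-1}$, move up from $p_{k-1}$ along the
indifference curve of worker $z_k$. The profit $g(p,I_k,z_k)$ starts above
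$g(p_{k-1},I_{k-1},z_k)\ge0$ and is negative at the wage $\bar t$. Let $p_k$ be
a point where it equals $g(p_{k-1},I_{k-1},z_k)$. Worker $z_k$ and firm $z_k$
are now indifferent between adjacent options for every $k$, so (SC) gives
\eqref{eq:ic}.

\emph{Uniqueness.} Let $K$ be regular and take $c_1,c_2\in\mathcal A_K$. Let
$z_0\in[z_\ell,1]$ be maximal such that $p_1=p_2$ on $(z_\ell,z_0)$. Then
$z_0\in K$, since contracts are constant on pools. Suppose $z_0<1$. We show
that $p_1=p_2$ just above $z_0$, which is a contradiction.

Let $z_0=0$. By regularity, either $0$ is the lower end of a pool or
$[0,\epsilon]\subset K$ for some $\epsilon>0$. In the first case the contract
of that pool is $(0,0)$ in both allocations. In the second,
Lemma~\ref{lem:slack}(b) allows us to apply Lemma~\ref{lem:branch} with
$t^+=\infty$.

Let $z_0>0$, and define $P$ and $Q$ as before. Lemma~\ref{lem:slack}(a) gives a
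contract $\hat p$, common to both allocations, that improves on $z_0$. By
continuity it gives both parties a gain of at least some $\kappa>0$ at all
ranks near $z_0$, in both allocations. Take $z$ slightly above $z_0$, and let
$y=\min I(z)\in[z_0,z]$. Then
\[
U_i(y)=u(p_i(z),y),\qquad \Pi_i(y)=g(p_i(z),I(z),y).
\]
Say $s_1(z)\ge s_2(z)$. Choose $\alpha\in[0,1)$ so that
$p'=\alpha\hat p+(1-\alpha)p_1(z)$ has education $s_2(z)$. Then
$\alpha\ge(s_1(z)-s_2(z))/\bar s$. Concavity and
$g(\hat p,I(z),y)\ge g(\hat p,y,y)$ give
\[
u(p',y)\ge U_1(y)+\alpha\kappa,\qquad g(p',I(z),y)\ge\Pi_1(y)+\alpha\kappa .
\]
The contracts $p'$ and $p_2(z)$ differ only in the wage, so the two parties
cannot both strictly prefer $p'$. Hence $\alpha\kappa\le|P(y)|+|Q(y)|$, which
bounds $|s_1(z)-s_2(z)|$.

The contracts $p_i(z)$ lie in a compact subset of $(0,\infty)^2$. There,
concavity makes $u$ Lipschitz in $s$ and bounds its slope in $t$ away from
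zero, uniformly for $y$ near $z_0$. It follows that
\[
|p_1(z)-p_2(z)|\le C\big(|P(y)|+|Q(y)|\big).
\]
By Lemma~\ref{lem:basic}(d) and Assumption E,
$|P'(z)|+|Q'(z)|\le C\max_{[z_0,z]}(|P|+|Q|)$ for almost all such $z$. Since
$P(z_0)=Q(z_0)=0$, Gronwall's inequality gives $P=Q=0$, and hence $p_1=p_2$,
just above $z_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
The allocation without trade belongs to $\mathcal C_{\{\bar t\}}$. So consider
allocations with trade. By Lemma~\ref{lem:basic}(b), the wage sets constructed
below contain $0$ only if $z_\ell=0$. Thus only (NB) has to be checked.

Let $T$ be the closure of the set of wages paid. If (NB) fails at $z$, it fails
with a contract $(t(y),s)$ whose wage is actually paid. Then $\{z\}\le I(y)$.
The worker's gain and \eqref{eq:ic} force $s<s(y)$. Hence
$g(t(y),s,z,z)\le g(p(y),I(y),z)\le\Pi(z)$, a contradiction.

Now let $T\in\mathcal T_N$ and $(K,p)\in\mathcal C_T$. By
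Lemma~\ref{lem:basic}(b) and (c), distinct pools have distinct wages, and a
pool that does not end at $1$ is paid the upper end of a component of $T$ other
than the highest. There are at most $N-1$ such pools, so $K\in\mathcal K_N$.

Conversely, let $K\in\mathcal K_N$, and let $[a_i,b_i]$ be its components other
than $\{1\}$. Using the wages of $c_K$, with $t(1+):=t(1-)$, set
\[
T=\bigcup_i\,[t(a_i+),t(b_i+)]\in\mathcal T_N .
\]
This set contains all wages paid. For $z\in K\cap(z_\ell,1)$, (NB) follows from
Lemma~\ref{lem:slack}(b). A contract that improves on $z\le z_\ell$ also
improves on $z_\ell$, so the same lemma applies. Finally, let $z$ lie in a pool
$(a,b)$, and suppose that a contract with a wage in $T\cap(t(z),\infty)$
improves on $z$. Then $b<1$ and the wage is at least $t(b+)$. We may assume
that its education is at least $s(z)$. Firm $z$ still gains if its belief is
raised to $\{b\}$. By (SC) the contract then improves on $b$, contrary to
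Lemma~\ref{lem:slack}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

Let $\bar\theta(a,b)=\int_0^1\theta(a+r(b-a))\,dr$. This function is symmetric
and strictly increasing in each argument. It is supermodular if $\theta$ is
convex, and strictly submodular on an interval where $\theta$ is strictly
concave.

\paragraph{Sufficiency.}
\emph{Step 1.} Fix an allocation in $\mathcal C_T$. For $t\ge0$, let $a(t)$ be
the mass of workers who stay out or earn less than $t$, and let $b(t)$ be the
mass who stay out or earn at most $t$. Define
\[
M(t)=\inf_{0<x\le1}\frac{\Pi(x)+t}{n(x)} .
\]
The ratio has derivative $(t(x)-t)\,n'(x)/n(x)^2$ in $x$. So for $t>0$ the
infimum is attained at every $x\in[a(t),b(t)]$, and $a(t)>0$ by
Lemma~\ref{lem:basic}(a). For $t=0$ it equals $m(0+)$. As an infimum of
increasing affine functions, $M$ is concave and continuous on $\R_+$, with
\begin{equation}\label{eq:Mprime}
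M'(t)=1/n(b(t))\quad\text{almost everywhere.}
\end{equation}
Moreover,
\begin{equation}\label{eq:M}
M(t)\ge\bar\theta(a(t),b(t))\quad\text{for }t\in T,
\end{equation}
with equality if $t$ is in the closure of the set of wages paid.

To see this, note that if $t=0\in T$, then $[a(0),b(0)]=I(0+)$. If $t>0$ is the
wage of a pool, evaluate the ratio at a point of that pool. Otherwise
$a(t)=b(t)=x$ for some $x>0$. If $t$ is a limit of wages paid, these are paid
to ranks $z\to x$ with $I(z)\to\{x\}$, and so $M(t)=\theta(x)$. If it is not,
$M(t)<\theta(x)$ would make $(t,0)$ improve on the ranks just below $x$,
contrary to (NB).

\emph{Step 2.} Take two allocations in $\mathcal C_T$, and let
$\Delta=M_1-M_2$. We claim that there is no $t\in T$ at which
\begin{equation}\label{eq:nest}
a_1\le a_2\le b_2<b_1 ,
\end{equation}
and none at which this holds with the indices exchanged.

Suppose that \eqref{eq:nest} holds at $t$, and put
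$d=\bar\theta(a_2,b_1)-\bar\theta(a_1,b_2)$. Then
$0<d\le\theta(b_1)-\theta(a_1)$. The interval $(a_1,b_1)$ is a pool of the
first allocation, so Lemma~\ref{lem:basic}(c) gives $t':=t_2(b_2+)>t$. Let
primes denote values at $t'$. Then $a_2'=b_2<b_1\le a_1'$. By
\eqref{eq:Mprime}, $\Delta$ is strictly decreasing on $[t,t']$. So \eqref{eq:M}
gives
\[
\bar\theta(b_1,b_1')-\bar\theta(b_2,b_2')\le\Delta(t')<\Delta(t)
\le\bar\theta(a_1,b_1)-\bar\theta(a_2,b_2).
\]
By supermodularity,
$\bar\theta(b_1,b_1')-\bar\theta(b_2,b_1')
\ge\bar\theta(a_2,b_1)-\bar\theta(a_2,b_2)$. Subtracting,
\begin{equation}\label{eq:f}
\bar\theta(b_2,b_2')-\bar\theta(b_2,b_1')
>\bar\theta(a_2,b_1)-\bar\theta(a_1,b_1)\ge0 .
\end{equation}
Hence $b_2'>b_1'$, and \eqref{eq:nest} holds at $t'$ with the indices
exchanged. Supermodularity and $a_1'\ge b_1$ also give
\[
\bar\theta(a_1',b_2')-\bar\theta(b_2,b_2')
\ge\bar\theta(a_1,b_1)-\bar\theta(a_1,b_2).
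\]
Adding this to \eqref{eq:f} yields
$d':=\bar\theta(a_1',b_2')-\bar\theta(a_2',b_1')>d$. Iterating, we find
infinitely many distinct pools of the first allocation, across each of which
$\theta$ rises by at least $d$. This is impossible, so the claim holds.

\emph{Step 3.} We have $\Delta(0)=0$. Indeed, if $0\notin T$, both entry
thresholds are positive and $M_1(0)=M_2(0)=0$. If $0\in T$, then
$a_1(0)=a_2(0)=0$, and Step 2 gives $b_1(0)=b_2(0)$.

Suppose that $b_1(r)>b_2(r)$ for some $r\ge0$. Both functions are
right-continuous and eventually equal $1$, so there is a least $t>r$ with
$b_1(t)\le b_2(t)$. Then $b_2<b_2(t)$ on $[r,t)$, so $t$ is in the closure of
the wages paid in the second allocation. Also $a_1(t)\ge a_2(t)$, so Step 2
gives $b_1(t)=b_2(t)$. By \eqref{eq:M}, $\Delta(t)\ge0$. By \eqref{eq:Mprime},
$\Delta(r)>0$.

Symmetrically, $b_1(r)<b_2(r)$ implies $\Delta(r)<0$. Together with
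\eqref{eq:Mprime}, this gives $\Delta\Delta'\le0$ almost everywhere. Hence
$\Delta\equiv0$ and $b_1\equiv b_2$. The two allocations thus have the same
entry threshold and the same wages. By Lemma~\ref{lem:basic}(b) they have the
same threshold set, and so they coincide.

\paragraph{Necessity.}
If $\theta$ is not convex, it is strictly concave on some open subinterval of
$(0,1)$. Choose $z_0<z_1<z_1'<z_2$ in it. For $K=\{z_0,z_1,z_2,1\}$, the jumps
of $m$ are
\[
d_0=\bar\theta(z_0,z_1),\quad
d_1=\bar\theta(z_1,z_2)-\bar\theta(z_0,z_1),\quad
d_2=\bar\theta(z_2,1)-\bar\theta(z_1,z_2).
\]
Replacing $z_1$ by $z_1'$ raises $d_0$ and lowers $d_2$. By strict
submodularity it also lowers $d_1$. These strict comparisons persist for
$K'=\{z_0',z_1',z_2',1\}$, with $z_0'$ slightly below $z_0$ and $z_2'$ slightly
above $z_2$. We can therefore choose an admissible increasing $n$ with
$n(z_k')d_k'=n(z_k)d_k$ for $k=0,1,2$. By \eqref{eq:env}, $c_K$ and $c_{K'}$
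pay the same three wages. By Proposition~\ref{prop:T}, both are equilibrium
allocations for that set of wages. \qed

\subsection{Proofs of Propositions~\ref{prop:param} and~\ref{prop:loss}}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Put $\alpha=(2\omega-1)q$ and $\kappa=(1-\omega)(1+q)$. Direct computation
gives
\[
-F'(y)=\alpha y^{q-1}(1-y)-\kappa y^q\ln y,
\]
\[
-y^{2-q}F''(y)=\psi(y):=\alpha(q-1-qy)-\kappa y(q\ln y+1).
\]
The function $\psi$ is concave. Let $z^*$ maximize $F$. Then $z^*<1$, since
$F>0=F(1)$ on $(0,1)$.

Suppose that $\psi(z^*)\ge0$. Then $F$ is first concave and then convex on
$[z^*,1]$. So $\hat F$ is constant on $[0,z^*]$, equals $F$ on some interval
$[z^*,z_h]$, and is affine on $[z_h,1]$. By Propositions~\ref{prop:T}
and~\ref{prop:iron}, a band is optimal. If $z^*>0$, the inequality
$\psi(z^*)\ge0$ is the second-order condition. If $z^*=0$, then $\alpha\ge0$,
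because otherwise $F$ increases near $0$. In that case
$\psi(0)=\alpha(q-1)\ge0$ unless $\omega>1/2$ and $q<1$.

Let $\omega>1/2$ and $q<1$. Then $F$ is strictly decreasing, so an optimal $K$
has $z_\ell=0$. Also $F$ is strictly convex near $0$, so an optimal $K$
contains no interval $[0,z_h]$ with $z_h>0$. The only candidate in
$\mathcal K_1$ is $\{0,1\}$. It is optimal if and only if
\[
H_\omega(y):=(1-y)F(0)-F(y)\ge0\quad\text{for all }y .
\]
The function $H_\omega$ is affine in $\omega$ and vanishes at $y=0$ and $y=1$.
At $\omega=1$ it is strictly concave, so $H_1(y)\ge C_1y(1-y)$ for some
$C_1>0$. At $\omega=1/2$ it is Lipschitz, so $H_{1/2}(y)\ge-C_2y(1-y)$ for some
$C_2$. Moreover $H_{1/2}$ is negative near $0$, because there $F'(0+)=0<F(0)$.
The weights in $[1/2,1]$ with $H_\omega\ge0$ therefore form an interval
$[\omega^*(q),1]$ with $1/2<\omega^*(q)<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
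Firm surplus equals $\int_0^1mJ$, where $J(z)=(1-z)n'(z)$. A set in
$\mathcal K_N$ has at most $N$ pools. Its firm surplus is therefore at most
\begin{equation}\label{eq:bound}
\int_0^1\theta J+N\sup_a\ \bar\theta(a,1)\int_a^1J .
\end{equation}

Fix an integer $k\ge2$. Let $z_j=1-k^{-2j}$ for $0\le j\le k$, and let
$z_{k+1}=1$. For small $\delta>0$, choose $n$ so that $J$ has mass $k^{-j}$ on
$[z_j-\delta,z_j]$ for $1\le j\le k$, and total mass at most $\delta$
elsewhere. Choose $\theta$ within $\delta$ of $k^j$ on $[z_j+\delta,z_{j+1}]$
for $0\le j\le k$.

As $\delta\to0$, we have $\int_0^1\theta J\to1$. For $a\in[z_{j-1},z_j]$ with
$1\le j\le k$,
\[
\int_a^1J\le2k^{-j}+o(1),\qquad
\bar\theta(a,1)\le\bar\theta(z_j,1)\le2k^j+o(1).
\]
For $a\ge z_k$ we have $\int_a^1J=o(1)$. So \eqref{eq:bound} is at most
$1+4N+o(1)$. By contrast, $K=\{z_1-\delta,\dots,z_k-\delta,1\}$ yields a firm
surplus of at least $k-o(1)$.

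Finally, take $\gamma(z)=z^r$ with $r>0$. By \eqref{eq:env}, worker surplus is
at most $\theta(1)\max_yn(y)(1-y^r)$ in every IC allocation, and this bound
tends to $0$ with $r$. Choose $k>(1+4N)/\epsilon$, then $\delta$ small, and
then $r$ small.
\end{proof}

\end{document}
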